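\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Rainbow Trees in Graphs of Large Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost every tree with $d-1$ edges has a rainbow copy in every properly edge-colored graph of minimum degree $d$. This answers a question of Crawford, Sankar, Schildkraut, and Spiro for almost all trees. The proof applies to an explicit class of trees, and for this class $d-1$ cannot be replaced by $d$.
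\end{abstract}

\section{Introduction}

A graph of minimum degree $d$ contains every tree with $d$ edges, as one sees by embedding the tree greedily. Suppose now that the graph is properly edge-colored and that we want a \emph{rainbow} copy of the tree, one in which no color is repeated. Each embedded edge then rules out both a vertex and a color, and the greedy argument stops at about $d/2$ edges.

Crawford, Sankar, Schildkraut, and Spiro \cite{csss} showed that in subgraphs of the hypercube one can nevertheless reach $d$ edges. They asked whether arbitrary host graphs behave in the same way, up to an additive constant.

\begin{quest}[{\cite[Question 4.1]{csss}}]\label{question}
Is there a constant $C$ such that every properly edge-colored graph of minimum degree $d$ contains a rainbow copy of every tree with at most $d-C$ edges?
\end{quest}

We show that for almost all trees the answer is yes, with $C=1$ and with no assumption on the host graph or its coloring.

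\begin{thm}\label{almost all}
As $d\to\infty$, all but an $o(1)$ proportion of the labeled trees $T$ with $d-1$ edges have the following property: every properly edge-colored graph of minimum degree at least $d$ contains a rainbow copy of $T$.
\end{thm}

We use only three features of a random tree. A \emph{branch} of a tree $T$ is a component of $T-e$ for some edge $e$. A \emph{fork} is a branch $F$ with at most seven vertices for which there is a path $F^0F^1F^2F^3$ in $T$, with $F^0\notin F$ and $F^1\in F$, such that each of $F^2,F^3$ is adjacent to a leaf of $T$. We call $F^0$ the \emph{base} of $F$. A tree with at most $d$ edges is \emph{$(d,\gamma)$-typical} if it has maximum degree at most $d^{1/100}$, diameter at most $d^{2/3}$, and at least $\gamma d$ vertex-disjoint forks.

\begin{thm}\label{main}
For every $\gamma>0$ the following holds for all sufficiently large $d$. Let $G$ be a properly edge-colored graph of minimum degree at least $d$. Then $G$ contains a rainbow copy of every $(d,\gamma)$-typical tree with at most $d-1$ edges.

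The same is true for $(d,\gamma)$-typical trees with $d$ edges, unless $G$ has a subgraph with at most $d$ vertices and minimum degree at least $(1-1/\log d)d$.
\end{thm}

With high probability, a uniformly random labeled tree on $d$ vertices has maximum degree $O(\log d)$ \cite{moon}, diameter at most $d^{2/3}$ \cite{rs}, and $(e^{-5}+o(1))d$ five-vertex forks \cite{aldous,janson}, which are necessarily disjoint. Thus Theorem~\ref{main} implies Theorem~\ref{almost all}. Its second part shows that nothing at all is lost in, for example, triangle-free hosts.

The bound $d-1$ in Theorem~\ref{main} is sharp, by a known parity obstruction \cite{mm,bps}. Let $d=2^m-1$, and give the edge $xy$ of the complete graph on $\mathbb F_2^m$ the color $x+y$. A rainbow spanning tree uses every nonzero color. Summing its colors shows that its vertices of odd degree sum to zero, and hence so do its vertices of even degree. It therefore cannot have exactly two vertices of even degree. To obtain a typical tree with $d$ edges that has exactly two, take a tree on $d-1$ vertices with all degrees in $\{1,3\}$, logarithmic diameter, and linearly many forks, and subdivide two of its edges.

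\subsection{Related Results and Historical Context}

Most work related to Question~\ref{question} restricts either the tree to be a path or the host to be complete. Andersen \cite{andersen} conjectured that every properly edge-colored $K_n$ has a rainbow path with $n-2$ edges. This was proved asymptotically by Alon, Pokrovskiy, and Sudakov \cite{aps}, and recently for all large $n$ by Bowtell, Montgomery, M\"uyesser, and Pokrovskiy \cite{bmmp}. Their proof builds on Montgomery's work \cite{montgomery} on the Ryser--Brualdi--Stein conjecture. We use one of their results when our host contains an almost complete graph with close to the minimum number of colors.

Schrijver asked whether every $d$-regular graph properly edge-colored with $d$ colors has a rainbow path with $d-1$ edges. Buci\'c, Frederickson, M\"uyesser, Pokrovskiy, and Yepremyan \cite{bfmpy} found rainbow paths with $(1-o(1))d$ edges in all properly edge-colored $d$-regular graphs, and Wilson \cite{wilson} extended this to regular digraphs. For canonically colored Cayley digraphs the question is a form of Graham's rearrangement conjecture, which Kuang and Wang \cite{kw} have proved for large $d$. Theorem~\ref{almost all} obtains Schrijver's bound for almost all trees, though not for paths, and it requires neither regularity nor a bound on the number of colors.

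For general trees, Montgomery, Pokrovskiy, and Sudakov \cite{mps} proved that every properly edge-colored $K_n$ contains a rainbow copy of every tree with $(1-o(1))n$ vertices. The hypercube theorem of \cite{csss} answered a conjecture of Crawford, King, and Spiro \cite{cks}, and its proof depends on the coordinate structure of the cube.

\subsection{Paper Organization}
Section~\ref{sec:prelim} describes the strategy and develops our tools, chiefly a weighted random embedding process. Section~\ref{sec:main} proves Theorem~\ref{main}, and Section~\ref{sec:con} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\gamma$ is fixed, $d$ is large, and $G$ is a finite graph of minimum degree at least $d$ with a proper edge-coloring $c$. The tree $T$ is $(d,\gamma)$-typical, and $\F$ is a family of at least $\gamma d$ disjoint forks of $T$. Since $T$ is large, no base lies in a fork of $\F$. Implicit constants may depend on $\gamma$, and \emph{whp} means with probability tending to $1$ as $d\to\infty$, uniformly in $G$ and $T$.

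\subsection{Proof Ideas}

It is convenient to treat vertices and colors symmetrically.

\begin{defn}[Resources]
A \emph{resource} is a vertex or a color. An \emph{arc} $vu$ is an edge oriented from its \emph{tail} $v$ to its \emph{head} $u$, and it \emph{carries} the resources $u$ and $c(vu)$. If an arc leaving $v$ carries $\rho$, we write $\rho^v$ for the other resource that it carries.
\end{defn}

As the coloring is proper, $\rho^v$ is injective as a function of $\rho$ and also as a function of $v$. We first embed all but $o(d)$ leaves of $T$ by a random process that avoids a random set $Z$ of resources. We then add the missing leaves one at a time, using a short switch of the kind familiar from work on transversals (see e.g.\ \cite{kpsy}).

\begin{obs}[Adding a leaf]\label{exchange}
Consider a rainbow tree in $G$, a vertex $w$ of it, and a resource $q$ that it does not use. Let $Z$ be a set of resources of the other kind than $q$, of which the tree uses at most $m$. Given an arc $yx$ of the tree ending in a leaf, with $x,y\ne w$, let $q'$ be its resource of the same kind as $q$. Call $yx$ a \emph{partner} for $(w,q)$ if $q^y$ and $(q')^w$ are defined, distinct, and in $Z$.

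If there are more than $2m$ partners with distinct tails, then after moving the leaf of one of them we can add a leaf at $w$ and keep the tree rainbow. The only new resource of the same kind as $q$ is $q$ itself.
\end{obs}
\begin{proof}
By injectivity, for some partner neither $q^y$ nor $(q')^w$ is used. Replace it by the arc leaving $y$ that carries $q$, and add the arc leaving $w$ that carries $q'$.
\end{proof}

Typically $Z$ is a set of vertices, and Observation~\ref{exchange} lets us use every color in the set $Q$ of colors that appear at many parents of leaves. The main difficulty is that $Q$ may have fewer than $d$ elements. We must then collect $d-|Q|$ rare colors, and no error term can be tolerated. The edges with these colors might all lead to a few vertices of enormous degree, which the embedding might already have used.

We overcome this by choosing the first vertex from the stationary distribution of $G$. Reversibility then shows that only a small proportion of the relevant edges is blocked early in the process, even when each vertex has only one such edge. The forks give us enough freedom to steer the tree onto the unblocked edges. This argument works unless $G$ contains an almost complete graph, or an almost complete bipartite graph, of degree about $d$. We treat that case separately.

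\subsection{Trees}

\begin{lem}\label{subtree}
Let $S$ be a subtree of $T$ containing a family $\F'\subseteq\F$ together with its bases, and let $1\le m\le|\F'|$. Then $S$ has a subtree $S'$ with at most $4m|S|/|\F'|+17$ vertices that contains at least $m$ forks of $\F'$. Moreover, $S'$ contains every fork of $\F'$ that it meets together with its base, and at most $d^{0.7}$ edges of $S$ leave $S'$.
\end{lem}
\begin{proof}
Take a closed walk traversing every edge of $S$ twice, and cut it into $\lfloor|\F'|/m\rfloor$ nearly equal intervals. Some interval meets at least $m$ forks. A branch that is met by this interval but contains neither of its ends is traversed completely, and its base is visited. Hence at most two forks need to be completed, and every edge leaving the visited subtree is incident with the path between the ends of the interval. After adding these forks and their bases, at most $d^{1/100}(d^{2/3}+3)$ edges leave.
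\end{proof}

\subsection{Matchings}

\begin{lem}\label{matching}
Let $Y$ be a set of at least $100b$ vertices of $G$, and for each $y\in Y$ let $E_y$ be a set of $b$ edges at $y$. Then $\bigcup_yE_y$ contains a rainbow matching with $b$ edges.
\end{lem}
\begin{proof}
Say that an edge contains its two ends and its color. Call a resource popular if more than $10b$ of the given edges contain it. Select $h$ popular resources, where $h\le b$ is as large as possible. If $h<b$, then at least $99b(b-h)/2$ of the edges contain no popular resource. Each shares a resource with at most $30b$ of the edges, so they include a rainbow matching of size $b-h$. Now, for each selected resource in turn, add an edge that contains it and avoids the other selected resources and all resources of the matching. This is possible because at most $4b$ resources must be avoided and two resources lie in at most one common edge.
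\end{proof}

The next theorem is the only deep result that we quote. It is statement \textbf{BPW} in \cite[Section 2.3]{bmmp}, specialized to symmetric digraphs. It is derived there from the methods of \cite{montgomery}.

\begin{thm}[{\cite{bmmp,montgomery}}]\label{blackbox}
For each $p\in(0,1/2]$ there is $K_0$ such that the following holds with $\eps\le(\log d)^{-K_0}$. Let $H$ be a properly edge-colored graph with $(1\pm\eps)d$ vertices, in which every degree is $(1\pm\eps)d$ and every color appears at $(1\pm\eps)d$ vertices. Independently place each vertex in $X$ with probability $p$, in $Y$ with probability $p$, and otherwise in neither, and place each color in $C$ with probability $p$.

Then whp the following holds for all disjoint vertex sets $X',Y'$ and all sets $C'$ of colors of $H$. If $|X'\triangle X|,|Y'\triangle Y|,|C'\triangle C|\le\eps d$ and $|X'|=|Y'|+1\le|C'|$, then there is a rainbow matching between $X'$ and $Y'$, with colors in $C'$, that covers $Y'$.
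\end{thm}

\subsection{Random Embeddings}\label{sec:process}

Our process gives each resource a weight that evolves as a martingale. Weights of this kind are used in the semi-random method \cite{kahn} and in online edge-coloring \cite{bsvw}; see \cite{aagh} for a related random greedy process for trees.

\head{Setup.} Let $D$ be a digraph whose arcs are arcs of $G$, with every out-degree $\deg(v)$ in $[d/2,2d]$. From now on $\rho^v$ refers to arcs of $D$, and $\Pal(v)$ is the set of colors on the arcs of $D$ leaving $v$. Let $\phi$ be a rainbow embedding of a subtree $S\subseteq T$ into $G$ that maps every vertex with a neighbor outside $S$ into $V(D)$. Root $T$ in $S$.

Only the part of $D$ within distance $d^{2/3}+5$ of $\phi(S)$ will matter. It has at most $\exp(d^{0.67})$ resources, which we call \emph{nearby}. A family is \emph{small} if it has at most $\exp(d^{0.68})$ members. Every family used below is indexed by boundedly many nearby resources and times, and so is small. The process has the following further ingredients.
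\begin{itemize}
\item Each resource $\rho$ independently receives a \emph{label} $i\in\{0,1,2\}$ with probability $p_i(\rho)$, which is either $0$ or at least $d^{-1/100}$. Colors have $p_1>0$ and $p_2=0$. We write $Z$ for the set of resources with label $0$.
\item Each $x\in V(T)\sm V(S)$ has a \emph{type} $i\in\{1,2\}$ such that $p_i(v)>0$ for all vertices $v$. Unless stated otherwise, all types are $1$ and $p_1=1-p_0$.
\item The \emph{schedule} is a fixed list of at most $3d$ \emph{steps} $(x,A)$, where $x\in V(T)\sm V(S)$ and $A\subseteq V(D)$. Parents precede their children, the sets paired with a given $x$ partition $V(D)$, and only leaves may occur more than once. Step $(x,A)$ is skipped unless the parent of $x$ has been mapped into $A$.
\item Some resources are \emph{banned}, including all those of $\phi(S)$. More may be banned before any step, depending on the history.
\end{itemize}

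\head{The Process.} A resource with label $i$ starts with \emph{weight} $W(\rho)=1/p_i(\rho)$. Put $W^j(\rho)=W(\rho)$ if $\rho$ has label $j$, and $W^j(\rho)=0$ otherwise. To embed a vertex $x$ of type $i$ whose parent is at $v$, give each arc $vu$ the weight $W^i(u)W^1(c(vu))$, or weight $0$ if it carries a banned resource. Let $N$ be the total. Choose an arc with probability proportional to its weight, and map $x$ to its head. Its two resources become \emph{used} and get weight $0$. The weight of every other resource $\rho$ is divided by $1-\pi(\rho)$, where $\pi(\rho)$ was its probability of being used in this step.

Thus each weight is a martingale, the embedding stays injective and rainbow, and $Z$ is never used. The process \emph{fails}, and halts, if $N<d/4$ or if some weight exceeds $M:=2d^{1/100}$.

For a vertex $\rho$, the \emph{load} $\lambda^i_t(\rho)$ is the sum of $1/\deg(v)$ over those non-skipped steps of type $i$, up to time $t$, in which the parent is at a vertex $v$ with $\rho^v$ defined. For a color we define $\lambda^1_t$ in the same way using steps of both types. All other loads are zero. Given $d^{-1/100}\le\delta=o(1)$, call a time $t$ \emph{$\delta$-good} if at most $\delta^{10}d$ resources are banned at time $t$, at most $\delta^{10}d$ edges of $T$ leave $S$, and
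\[\lambda^i_t(\rho)\le p_i(\rho)-\delta\qquad\text{whenever }p_i(\rho)>0.\]
Whether $t$ is $\delta$-good is known before step $t$ is carried out.

\begin{defn}[Tests and statistics]
A \emph{test} is a fixed sum of at most $2d$ terms. Each term is a coefficient in $[0,2]$ times a product of at most three factors $W^i(\rho)$, with distinct $\rho$ and $p_i(\rho)>0$, and each resource occurs in at most two terms. The \emph{nominal value} of the test is the sum of its coefficients.

A \emph{statistic} assigns to each $x\notin V(S)$ a coefficient $a_x\in[0,d^{1/50}]$, determined before $x$ is embedded and satisfying $\sum_xa_x\le d$, and a \emph{score} on arcs. The score is either a fixed function $h(e)\in[0,1]$, or has the form $h(e)\one[\psi(e)\in Z]$. In the latter case $\psi$ is a fixed map from the support of $h$ to resources with $p_0>0$, it is injective on the arcs leaving any one vertex, and $e$ does not carry $\psi(e)$. The \emph{mean score at $v$} is the average score of the arcs leaving $v$, with $\one[\psi(e)\in Z]$ replaced by $p_0(\psi(e))$.
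\end{defn}

\begin{lem}\label{process}
Fix $\delta$ and small families of tests and statistics. Whp, for every $\delta$-good time $t$, the process does not fail at step $t$, and the following hold after that step.
\begin{itemize}
\item[(a)] Every unused resource $\rho$ with label $i$ satisfies $1/W(\rho)\ge p_i(\rho)-\lambda^i_t(\rho)-\delta/2$.
\item[(b)] Every test is within $d^{0.9}$ of its nominal value.
\item[(c)] For every statistic, the sum over the embedded $x$ of $a_x$ times the score of the arc chosen for $x$ is within $\delta^6d$ of the sum of $a_x$ times the mean score at the image of the parent of $x$.
\end{itemize}
\end{lem}

\begin{proof}
We add to the given tests the small family that is used in this proof. All the martingales below have at most $3d$ steps and increments $O(d^{0.05})$. By Azuma's inequality, each deviates by $d^{0.9}/3$ with probability at most $\exp(-\Omega(d^{0.7}))$. There is only a small family of them, so we may assume that none does.

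\medskip\noindent\emph{Tests.} The initial value of a test has the nominal value as its mean. It depends on at most $6d$ independent labels, each affecting it by $O(M^3)$. By the bounded differences inequality, we may assume that every test starts within $d^{0.9}/3$ of its nominal value.

In each step we have $\pi(\rho)\le4M^2/d$. At most four terms of a test vanish, and the others are multiplied by $1+O(M^2/d)$, so the test changes by $O(M^5)=O(d^{0.05})$. In expectation, a term is multiplied by
\[\frac{\Pr[\text{none of its resources is used in this step}]}{\prod_\rho(1-\pi(\rho))}.\]
This is $1+O(M^4/d^2)$, unless two of its resources are carried by one arc leaving the current parent, in which case it is $1+O(M^2/d)$. Two resources determine the tail of such an arc, and each vertex of $G$ is the current parent at most $d^{1/100}$ times. The total drift of the test is therefore $O(M^7+d^{1/100}M^5)=o(d^{0.9})$. This proves (b) up to the time of failure.

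\medskip\noindent\emph{A single step.} We now use induction on $t$. All times before a $\delta$-good time are $\delta$-good, so by (a) all weights are at most $2/\delta$ before each step $s\le t$. At most $\delta^{10}d$ arcs leaving the current parent $v$ carry a banned resource. Hence (b) gives
\begin{equation}\label{eq:N}
N=(1+O(\delta^8))\deg(v).
\end{equation}
Let $h$ be a function on arcs with values in $[0,2]$. Let $\psi$ be injective on the arcs leaving $v$, with $\psi(e)$ not carried by $e$ and $p_j(\psi(e))>0$. Applying (b) to $\sum_{e=vu}h(e)W^i(u)W^1(c(e))W^j(\psi(e))$ shows that the arc $e$ chosen in this step satisfies
\begin{equation}\label{eq:step}
\E\big[h(e)W^j(\psi(e))\big]=\frac1{\deg(v)}\sum_{u}h(vu)+O(\delta^7),
\end{equation}
where the expectation is conditional on the past and the weights are those before the step. The same holds with the factor $W^j(\psi(e))$ omitted. Since $\one[\rho\in Z]=p_0(\rho)W^0(\rho)$ at all times, (c) follows from \eqref{eq:step} and Azuma's inequality.

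\medskip\noindent\emph{Weights.} Fix $\rho$ and $i\ne 0$, and write $W_s$ for the weights after step $s$. Suppose that step $s$, with parent at $v$, contributes to $\lambda^i(\rho)$, and let $j$ be the label that this step requires of $\rho^v$. If $\rho$ has label $i$ and stays unused, then $1/W(\rho)$ decreases by $\pi(\rho)/W(\rho)\le W^j_{s-1}(\rho^v)/N$. Put
\[X_s(k)=\frac d{\deg(v)}\big(W^j_k(\rho^v)-1\big).\]
Put $X_s=0$ if step $s$ does not contribute to the load, or if $\rho$ is the image of the grandparent of the vertex being embedded; in the latter case $\rho$ is already used or banned. By \eqref{eq:N}, to prove (a) it suffices to show that $\sum_{s\le t}X_s(s-1)\le O(\delta^7d)$.

Steps whose parent lies in $S$ contribute $O(\delta^9d)$. For any other step $s$, let $s'$ be the step that embeds its parent, and write
\[X_s(s-1)=X_s(s'-1)+\big(X_s(s')-X_s(s'-1)\big)+\big(X_s(s-1)-X_s(s')\big).\]
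The first term is revealed at step $s'$. Its conditional mean is $O(\delta^7)$, by \eqref{eq:step} applied with and without the factor for $\psi(gv)=\rho^v$. Each step reveals $O(d^{1/100})$ of these terms, so by Azuma's inequality they sum to $O(\delta^7d)$. Each second term is at most $O(M^3/d)$. The sum of the third terms is the final value of a martingale, since $v$ is known after step $s'$ and the weights are martingales. A resource equals $\rho^v$ for at most one $v$, so this martingale has increments $O(d^{1/100}M+M^3)$, and its value is at most $d^{0.9}$.

This proves (a). In particular all weights remain at most $2/\delta\le M$. Together with \eqref{eq:N}, this shows that the process does not fail.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We begin with hosts that contain a very dense piece. An \emph{$\alpha$-block} is a subgraph $H\subseteq G$ of minimum degree at least $(1-\alpha)d$, together with sets $V_0,V_1$ of size $(1\pm\alpha)d$, such that either $V_0=V_1=V(H)$ or $(V_0,V_1)$ is a bipartition of $H$. In the second case we call the block \emph{bipartite}.

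\begin{lem}\label{dense}
Let $\alpha=(\log d)^{-K}$, where $K$ is sufficiently large in terms of $\gamma$, and suppose that $G$ contains an $\alpha$-block $H$. If $e(T)\le d-1$, or if the block is bipartite, then $G$ contains a rainbow copy of $T$.
\end{lem}

\begin{proof}
Split $V(T)$ into its two bipartition classes, numbered $0$ and $1$. Each class has at most $d+1-\gamma d$ vertices, since every fork meets both. In each $F\in\F$, exactly one of $F^2,F^3$ is in class $0$. Fix a leaf adjacent to it, and call this leaf \emph{special}.

\head{Planting a Matching.} Suppose that $H'$ is an $\alpha'$-block with $\alpha\le\alpha'=o(1)$, and that $\mathcal M$ is a rainbow matching of at most $3\alpha'd$ arcs of $G$ with tails in its set $V_0$. Lemma~\ref{subtree} gives a subtree $S$ with $O(\alpha'd)$ vertices that contains at least $|\mathcal M|$ forks and is left by at most $d^{0.7}$ edges. We embed $S$ as a rainbow tree so that the arcs of $\mathcal M$ lead to special leaves, and so that all other edges lie in $H'$, with class $i$ mapped to $V_i$.

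To do so, assign the arcs of $\mathcal M$ to distinct forks. Embed the part of $S$ outside these forks greedily, avoiding the vertices and colors of $\mathcal M$. Join the base of each assigned fork to the tail of its arc by a path of length two or three, as required, and complete the fork greedily. These paths exist because two vertices in the same set $V_i$ have at least $(1-3\alpha')d$ common neighbors, while only $O(\alpha'd)$ resources must be avoided.

In each case below we plant a matching in this way. We then run the process of Section~\ref{sec:process} with $\delta=(\alpha')^{1/20}$, taking $D$ to consist of both orientations of the edges of $H'$. We stop just before a prescribed set of special leaves outside $S$, called \emph{open}, which are scheduled last. Only the resources of $\phi(S)$ are banned, so to check that all times are $\delta$-good we need only bound the loads.

Put $\beta=\alpha^{1/200}$, and let $Q$ be the set of colors that appear in $H$ at no fewer than $(1-\beta)d$ vertices of $V_0$. Each color appears at equally many vertices of $V_0$ and $V_1$.

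\head{Case 1: $|Q|\le(1-\beta)d$.} Take $H'=H$ and $\alpha'=\alpha$, so that $\delta=\beta^{10}$. If $V_0=V_1$ and $|V_0|\le d$, then every vertex of $V_0$ has at least $d+1-|V_0|$ neighbors outside $V_0$. In this case, use Lemma~\ref{matching} to find a rainbow matching $\mathcal M$ of $d+1-|V_0|$ arcs leaving $V_0$. Otherwise let $\mathcal M$ be empty. Either way, some vertex of $V_1$ will be unoccupied as long as a special leaf is missing.

Leave $\lceil2\delta d\rceil$ leaves open. Set $p_0=\zeta:=\beta/4$ for colors outside $Q$, and $p_0=0$ for all other resources. Every load is at most $(1-2\delta)/(1-\alpha)\le1-\delta$. For a color $q\notin Q$, use the statistic in which $a_x$ is the number of children of $x$ and the score indicates that $q$ appears at the head. Its mean score is at most $(1-\beta)/(1-\alpha)$. Lemma~\ref{process}(c) at time $t-1$ thus gives $\lambda^1_t(q)\le1-\beta/2\le p_1(q)-\delta$. By induction, whp all times are $\delta$-good.

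We count partners for $(w,q)$, where $w$ is the image of the parent of an open leaf and $q\in V_1$ is unoccupied. Every vertex of $H$ meets at least $(\beta-\alpha)d$ edges of $H$ with colors outside $Q$. So any two distinct vertices $v,v'$ in the same set $V_i$ have at least $\beta d/2$ common neighbors $y$ with $c(v'y)\notin Q$. The score that gives an arc $vy$ the value $\one[c(v'y)\in Z]$ therefore has mean at least $\zeta\beta/3$ at $v$, even if one arc is excluded.

Apply Lemma~\ref{process}(c) with $v'=q$ to the parents of the special leaves embedded by the process. Then apply it with $v'=w$ to those of these leaves whose parent is at a vertex $y$ with $c(yq)\in Z$, excluding the arc $yx$ with $c(wx)=c(yq)$. We obtain at least
\[(\gamma d/2)(\zeta\beta/3)^2-2\delta^6d=\Omega(\beta^4d)\]
partners. While the open leaves are being added, only $O(\delta d)=o(\beta^4d)$ leaves are moved and $O(\delta d)$ elements of $Z$ are occupied. Hence Observation~\ref{exchange} adds them all.

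\medskip
From now on assume that $|Q|>(1-\beta)d$. Keep only the edges of $H$ with colors in $Q$. In each $V_i$ the average degree is then at least $(1-3\beta)d$ and the maximum degree is at most $(1+\alpha)d$. So at most $5\sqrt\beta d$ vertices of each $V_i$ have degree below $(1-\sqrt\beta)d$. Deleting them leaves an $\alpha'$-block $H'$ with $\alpha'=11\sqrt\beta$, whose sets we again call $V_0,V_1$. Its set of colors is $Q$, and each color appears at no fewer than $(1-\alpha')d$ vertices of each $V_i$. By Lemma~\ref{matching}, there is a rainbow matching $\mathcal M_1$ of $\max(0,d-|Q|)$ arcs with tails in $V_0$ and colors outside $Q$.

\head{Case 2: the block is bipartite.} Plant $\mathcal M_1$. Then some color of $Q$ is absent from the tree as long as a leaf is missing. Leave $\lceil2\delta d\rceil$ leaves open, and set $p_0=\zeta:=\gamma/4$ for vertices and $p_0=0$ for colors. Colors have load at most $1-\delta$. Vertices have load at most $1-\gamma/2$, by our bound on the sizes of the classes. So all times are $\delta$-good.

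Let $q\in Q$, and let $w$ be the image of the parent of an open leaf. The score $\one[q^y\in Z]$ on arcs $vy$ has mean at least $\zeta/2$. So does the score $\one[c(yx)^w\in Z\sm\{q^y\}]$ on the arcs $yx$ leaving any $y\in V_0\sm\{w\}$. Two applications of Lemma~\ref{process}(c), as in Case 1, give $\Omega(d)$ partners for $(w,q)$. Observation~\ref{exchange} completes the embedding.

\head{Case 3: $V_0=V_1$.} Here $e(T)\le d-1$. By Lemma~\ref{matching}, there is a rainbow matching $\mathcal M_2$ of $\max(0,d+1-|V_0|)$ arcs from $V_0\sm V(\mathcal M_1)$ to the complement of $V_0$. View each arc as joining its color to its head, so that $\mathcal M_1$ and $\mathcal M_2$ are matchings in a bipartite graph. By the Mendelsohn--Dulmage theorem \cite{md}, their union contains a matching $\mathcal M$ of this bipartite graph that covers the colors of $\mathcal M_1$ and the heads of $\mathcal M_2$. The tails of its arcs are distinct from each other and from the heads, so $\mathcal M$ is a rainbow matching in $G$. Plant $\mathcal M$.

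Let $p=\gamma/4$, and leave $s=\lceil(p+5\delta)d\rceil$ leaves open. Give type $2$ to $\lfloor(p-2\delta)d\rfloor$ of their parents. Set $p_0=p_2=p$ and $p_1=1-2p$ for vertices, and $p_0=p$ for colors. There are at most $(p-2\delta)d$ steps of type $2$, at most $(1-2p-2\delta)d$ of type $1$, and at most $(1-p-2\delta)d$ in all. So all times are $\delta$-good. Let $X$ and $Y$ be the sets of vertices with labels $0$ and $2$, and let $C$ be the set of colors with label $0$. As $K$ is large, whp the process succeeds and the conclusion of Theorem~\ref{blackbox} holds for $H'$ with $\eps=20\delta$.

Let $Y'$ consist of the images of the parents of the open leaves. By the choice of $\mathcal M$ and since $e(T)\le d-1$, at least $s+1$ vertices of $V_0$ and at least $s+1$ colors of $Q$ are absent from the tree. Choose sets $X'$ and $C'$ of $s+1$ such vertices and colors, including all the absent elements of $X$ and $C$. Whp $X,Y,C$ have size $(p\pm\delta)d$, and the tree contains only $O(\alpha'd)$ elements of $X\cup C$. So $X',Y',C'$ differ from $X,Y,C$ in at most $20\delta d$ elements each. The matching from Theorem~\ref{blackbox} completes the embedding.
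\end{proof}

We turn to the main technical result. For the rest of the section, let $D$ be obtained by keeping, at each vertex $v$, an arbitrary set of $\min(\deg_G(v),2d)$ arcs leaving $v$. Let $\mu_a$ be the distribution of the endpoint of the two-step random walk in $D$ started at $a$. Note that $\mu_a(y)\le1/d$ for all $y$.

\begin{thm}\label{spread}
Let $\eps=o(1)$ be at least $(\log d)^{-K'}$ for some constant $K'$. Call a vertex \emph{low} if its degree in $G$ is at most $(1+\eps)d$, and \emph{high} otherwise. Suppose that
\begin{equation}\label{eq:spread}
\mu_a(N_G(z))\le1-\eps^2\qquad\text{for every vertex $a$ and every low vertex $z$.}
\end{equation}
Then $G$ contains a rainbow copy of $T$, even if $e(T)=d$.
\end{thm}

\begin{proof}
We fix notation, describe the algorithm, and then justify its steps.

\head{Notation.} We use the polylogarithmically small parameters
\[\eta=\eps^2,\qquad\zeta=\eta/2,\qquad\tau=\eta/20,\qquad\kappa=\zeta\tau/20,\]
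and the polynomially small parameters
\[\delta_1=d^{-1/100},\qquad\theta=d^{-1/250},\qquad\delta_2=d^{-1/3000},\qquad\xi=d^{-1/40000}.\]
Put $r=\lceil\xi^4d\rceil$. Apply Lemma~\ref{subtree} three times, and delete all forks of $\F$ from the resulting subtrees. We obtain families $\F\supseteq\F_1\supseteq\F_2\supseteq\F_3$ and subtrees $S_1\supseteq S_2\supseteq S_3$, disjoint from the forks, such that $S_i$ contains the bases of $\F_i$ and
\[|\F_1|=r,\qquad|\F_2|=\lceil d^{0.72}\rceil,\qquad|\F_3|=\lceil d^{0.47}\rceil,\qquad|S_i|=O(|\F_i|).\]
Set $b_0=\theta d$, $b_1=d^{0.7}$, $b_2=d^{0.45}$, and $b_3=1$, so that $b_{i-1}=o(\tau|\F_i|)$. The family $\F_i$ will be used when the number of rare colors that we need is between $b_i$ and $b_{i-1}$.

Let $L(v)$ be the set of colors on the arcs from $v$ to low vertices, and let $h(v)$ be the number of arcs from $v$ to high vertices. In each fork $F$, fix a \emph{special} leaf adjacent to $F^2$. Once $S_1$ has been embedded, put $U=\phi(V(S_1))$ and $a_F=\phi(F^0)$. An \emph{$i$-route} is a triple $(F,g,y)$ in which $F\in\F_i$ and $a_Fgy$ is a walk in $D$. A random $i$-route is obtained by choosing $F$ uniformly and taking two random steps from $a_F$.

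\head{Algorithm Overview.}
\begin{description}
\item[Step 1.] Embed $S_2$, beginning with $S_3$. Map the first vertex to a random vertex of $G$, chosen with probability proportional to its degree. Map each later vertex to a uniformly random neighbor in $G$ of the image of its parent, among those that keep the embedding injective and rainbow.

\item[Step 2.] Start the process of Section~\ref{sec:process} with $S=S_2$, where $p_0=\zeta$ for low vertices and $p_0=0$ for all other resources. The schedule begins with $S_1$. It ends with the special leaves of $\F\sm\F_1$, in three rounds: first those whose parent is at a vertex with $h>\sqrt{\delta_2}d$, then those with $\sqrt{\delta_1}d<h\le\sqrt{\delta_2}d$, and then the rest. Pause when $S_1$ has been embedded.

\item[Step 3.] Let $Q$ be the set of colors $q$ such that a random $1$-route $(F,g,y)$ has $q\in L(y)$ with probability at least $\tau$. If $|Q|<(1-\theta)d$, put $\delta=\delta_1$. Otherwise put $\delta=\delta_2$, and find \emph{spare copies} of at most $\theta d$ forks of $\F_1$, each attached at its vertex $a_F$. Together with $\phi(S_1)$, they must form a rainbow tree having at least $d-|Q|$ colors outside $Q$. Ban their resources.

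\item[Step 4.] Resume the process. It still embeds the forks that have spare copies. Stop when $T$ is embedded, or just before the sum $\Lambda$ of $1/\deg(v)$ over all non-skipped steps would exceed $1-\delta$, where $v$ is the image of the parent in each step.

\item[Step 5.] If $T$ is not yet embedded, move each fork that has a spare copy onto that copy, and add the missing leaves.
\end{description}
We apply Lemma~\ref{process} to this one process for both $\delta_1$ and $\delta_2$.

\head{Few Relevant Arcs Are Blocked.} During Step 2 all loads are $O(r/d)$, so all times are $\delta_1$-good. Whp the conclusions of Lemma~\ref{process} and \eqref{eq:N} hold throughout this step, and we abort at the first violation. Then all weights are $1+o(1)$. Hence every vertex of $S_1$ after the first takes any given value with conditional probability at most $2/d$.

For vertices $a,z$, and with $y,y'$ drawn independently from $\mu_a$, define
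\[\omega^i_a(z)=\E\,\frac{\one[yz\text{ is an arc of $D$ and }c(yz)\notin\Pal(y')]}{|\Pal(y)\sm\Pal(y')|+b_i}.\]
Thus $\sum_z\omega^i_a(z)\le1$ and $\omega^i_a(z)\le1/b_i$. These functions do not depend on the random set $Q$, which is the reason for introducing them. We claim that whp
\begin{equation}\label{eq:clean}
\frac1{|\F_i|}\sum_{F\in\F_i}\ \sum_{z\in U\sm\{a_F\}}\omega^i_{a_F}(z)\le3\xi^2\qquad(i=1,2,3).
\end{equation}

Suppose that $z_1,\dots,z_s$ are $s=O(r)$ random vertices, each taking any given value with conditional probability at most $2/d$. For a fixed $a$, the conditional mean of $\exp(b_i\omega^i_a(z_j))$ is at most $1+4b_i/d$. Therefore
\begin{equation}\label{eq:tail}
\E\sum_j\omega^i_a(z_j)=O(\xi^4),\qquad\Pr\Big[\sum_j\omega^i_a(z_j)\ge\xi^2\Big]\le e^{-b_i\xi^2/2}.
\end{equation}
This deals with the vertices embedded after $a_F$ is known. For the earlier ones, we compare Step 1 with the stationary tree-indexed random walk, in which each vertex goes to a uniformly random neighbor in $G$ with no restriction. By reversibility, this walk has the same distribution when it is generated from any other root. On an initial subtree with $s$ vertices, each outcome of Step 1 is at most $(1-2s/d)^{-s}\le e^{3s^2/d}$ times as likely as it is under the walk. This factor is $1+o(1)$ for $S_3$ and $\exp(O(d^{0.44}))$ for $S_2$.

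For $i=3$, generate the walk on $S_3$ from $F^0$, and apply the first part of \eqref{eq:tail} to its other vertices. Apply it also to $S_1\sm S_3$. The left side of \eqref{eq:clean} has mean $O(\xi^4)$, so Markov's inequality suffices.

For $i=2$, argue in the same way with $S_2$ and the second part of \eqref{eq:tail}. Since $d^{0.44}=o(b_2\xi^2)$, whp every inner sum is at most $2\xi^2$.

For $i=1$, let $x$ be the vertex of $S_2$ closest to $F^0$. Then $a_F$ is one of the at most $\exp(d^{0.67})$ vertices within distance $d^{2/3}$ of $\phi(x)$ in $D$. Generate the walk on $S_2$ from $x$, and take a union bound in \eqref{eq:tail} over all these vertices $a$. This is possible because $b_1\xi^2>d^{0.69}$. Thus whp $S_2-x$ contributes at most $\xi^2$ to the inner sum. The same union bound applies to $S_1\sm S_2$, and $x$ itself contributes at most $1/b_1$. This proves \eqref{eq:clean}.

We use \eqref{eq:clean} in the following form. Let $R$ be \emph{any} set of colors with $d-|R|\ge b_i$. Put $n(y)=|\Pal(y)\sm R|$, so that $n(y)\ge d-|R|$. Let $m(F,y)$ count the arcs from $y$ into $U\sm\{a_F\}$ whose colors are outside $R$. Then a random $i$-route satisfies
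\begin{equation}\label{eq:blocked}
\E\big[m(F,y)/n(y)\big]=O(\xi).
\end{equation}
To see this, given $F$, let $y'$ be an independent copy of $y$. Among the arcs from $y$ into $U\sm\{a_F\}$, let $m_1$ count those with colors outside $\Pal(y')$, and let $m_2$ count those with colors in $\Pal(y')\sm R$. Set
\[\Psi=\frac{m_1}{|\Pal(y)\sm\Pal(y')|+b_i}+\frac{m_2}{n(y')}.\]
A given color leads into $U$ from at most $|U|$ vertices $y$. So \eqref{eq:clean} gives $\E\Psi\le3\xi^2+|U|/d=O(\xi^2)$. Since $|R|\le|\Pal(y')|$, we have $|R\sm\Pal(y')|\le n(y')$, and hence $|\Pal(y)\sm\Pal(y')|\le n(y)+n(y')$. As $m(F,y)\le m_1+m_2$, it follows that
\[m(F,y)/n(y)\le3\Psi\qquad\text{whenever }n(y')\le n(y).\]
Outside a set of pairs $(F,y)$ of probability at most $\xi$, the event $n(y')\le n(y)$ has conditional probability at least $\xi$. The left side of \eqref{eq:blocked} is therefore at most $\xi+3\E\Psi/\xi=O(\xi)$.

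\head{Step 3 Is Possible.} We may assume that $(1-\theta)d\le|Q|<d$. Call a color \emph{$j$-frequent} if it lies in $\Pal(y)$ with probability at least $\tau$ for a random $j$-route. Put $R_0=Q$. Form $R_j$ by adding $j$-frequent colors to $R_{j-1}$ until none is left or $|R_j|=d$. Let $i\ge1$ be the least index for which $|R_i|=d$ or $d-|R_i|\ge b_i$; it exists because $b_3=1$. Then
\[d-|R_{j-1}|\le b_{j-1}\qquad(1\le j\le i).\]
Write $R=R_i$ and $b=d-|R|$. We first use $\F_i$ to collect $b$ colors outside $R$. Then, for $j=i,\dots,1$, we use $\F_j$ to collect all the colors of $R_j\sm R_{j-1}$. This gives $d-|Q|$ colors outside $Q$. Every spare copy will bring a new color that we need, so at most $b_{j-1}$ copies have been made by the time we finish with $\F_j$.

Call a resource \emph{taken} if it occurs in $\phi(S_1)$ or in a spare copy. There are always $O(r)$ taken resources. We shall shortly designate at most $r$ vertices as \emph{heavy}. A route $(F,g,y)$ is \emph{free} if $F$ has no spare copy yet, its two colors are not taken, and $g,y$ are neither taken nor heavy. While we work with $\F_j$, a random $j$-route is free with probability at least $1-b_{j-1}/|\F_j|-O(r/d)=1-o(\tau)$.

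Suppose that $(F,g,y)$ is free, that $yz$ is an arc whose color is not taken, and that $z$ is not taken or equals $a_F$. Then there is a spare copy of $F$ that contains the color $c(yz)$ and has no heavy vertex other than possibly $z$:
\begin{itemize}
\item if $z=a_F$, map $F^1$ to $y$;
\item otherwise, if $c(yz)$ occurs on the route, map $F^1,F^2$ to $g,y$;
\item otherwise, map $F^1,F^2,F^3$ to $g,y,z$.
\end{itemize}
In each case we finish the fork greedily, avoiding taken resources and heavy vertices. In the third case, if $z$ is high, then it has at least $\eps d$ arcs with colors outside $R$. We use one of them for a leaf at $F^3$, so that this copy brings \emph{two} new colors outside $R$.

\medskip\noindent\emph{Colors outside $R$.} If $b=0$ there is nothing to do, and no vertex is heavy. Otherwise $b\ge b_i$, and $R$ contains all $i$-frequent colors. For each $i$-route $(F,g,y)$, select $\min(b,n(y)-m(F,y))$ arcs leaving $y$ whose colors are outside $R$ and whose heads are outside $U\sm\{a_F\}$. Give each selected pair (route, arc) a \emph{mass} equal to the probability of the route. At least $b(1-m(F,y)/n(y))$ arcs are selected for each route, so by \eqref{eq:blocked} the total mass lies between $(1-O(\xi))b$ and $b$.

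The pairs whose arc has a given color have mass at most $\tau$. Those whose arc has a given head $z$ have mass at most $1$, and at most $1-\eta$ if $z$ is low, by \eqref{eq:spread}. Call $z$ heavy if this mass exceeds $\tau$. There are at most $b/\tau\le r$ heavy vertices.

Suppose that so far only $k<b$ taken colors lie outside $R$. They account for mass at most $\tau k$. There are at most $k$ spare copies, and their non-heavy vertices account for mass at most $7\tau k$. Their heavy vertices account for mass at most $(1-\eta)k$, because a copy has at most one heavy vertex and brought two new colors if that vertex is high. The routes that are not free account for mass $o(\tau b)$. Since
\[(1-\eta+8\tau)b+o(\tau b)<(1-O(\xi))b,\]
some selected pair remains, and it yields a spare copy with a new color outside $R$. We continue until $k\ge b$.

\medskip\noindent\emph{Frequent colors.} Let $q\in R_j\sm R_{j-1}$ be a color that is not yet taken. For a random $j$-route, $q^y$ is defined with probability at least $\tau$, and it is taken with probability $O(r/d)=o(\tau)$. So some free route has $q^y$ defined and not taken, and we obtain a spare copy containing $q$. This completes Step 3.

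\head{Step 4 Is Possible.} The number of banned resources is $O(d^{0.72})$ if $\delta=\delta_1$, and $O(\theta d)$ if $\delta=\delta_2$. In both cases it is at most $\delta^{10}d$, as is the number of edges leaving $S_2$. Every load is at most $\Lambda\le1-\delta$, which suffices for colors and high vertices.

For a low vertex $z$, we have $d\lambda^1_t(z)\le\sum_xa_x\one[\phi(x)\in N_G(z)]$, where $x$ runs over the vertices embedded before time $t$ and $a_x$ is the number of children of $x$. Apply Lemma~\ref{process}(c) to this sum, and then again to the resulting sum of mean scores over the parents of the vertices $x$. The coefficients in the second application are at most $d^{1/50}$. The two applications replace each indicator by a number $\mu_a(N_G(z))$, so \eqref{eq:spread} gives
\[d\lambda^1_t(z)\le(1-\eta)d+2\delta^6d+O(d^{1/50}|S_2|)\le(1-\zeta-\delta)d.\]
By induction, whp all times are $\delta$-good, and the conclusions of Lemma~\ref{process} hold when we stop.

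\head{Step 5 Is Possible.} Assume that $T$ has not been embedded. Then $\Lambda\ge1-\delta-1/d$. Each step contributes at most $1/d$ to $\Lambda$, so at most $2\delta d$ vertices are missing. They are all special leaves of $\F\sm\F_1$. We call the images of their parents \emph{open}.

A step whose parent is at a high vertex contributes at most $1/((1+\eps)d)$ to $\Lambda$, so there were at most $3\delta d/\eps$ such steps. Every fork with $\phi(F^3)$ high gives one of them. By Lemma~\ref{process}(c) there are at least $\sum_Fh(\phi(F^2))/(2d)-\delta^6d$ such forks. Hence
\begin{equation}\label{eq:high}
\sum_{F\in\F}h(\phi(F^2))\le8\delta d^2/\eps.
\end{equation}
In particular, only $o(d)$ forks have $h(\phi(F^2))>\sqrt\delta d$. Within $\F\sm\F_1$, the special leaves of these forks are embedded in earlier rounds than all the others. As only $o(d)$ leaves are missing, every open vertex $w$ has $h(w)\le\sqrt\delta d$, and so $|L(w)|\ge(1-\sqrt\delta)d$.

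Let $P=\{\phi(F^2):F\in\F_1\}$, taken before any fork is moved, and put
\[\sigma(w)=\frac1r\sum_{y\in P}|L(w)\sm\Pal(y)|.\]
Each $y\in P$ was the parent in some step. That step contributed at least $1/(2d)$ to $\Lambda$, and nothing to the load of any color outside $\Pal(y)$. By Lemma~\ref{process}(a), an unused color $q$ therefore satisfies
\[1/W(q)\ge|\{y\in P:q\notin\Pal(y)\}|/(2d).\]
Together with Lemma~\ref{process}(b), this shows that the number of arcs from $w$ to $Z$ with unused colors is at least
\begin{equation}\label{eq:available}
\frac\zeta{2d}\sum_{y\in P}\ \sum_{q\in L(w)\sm\Pal(y)}W^1(q)W^0(q^w)\ge\frac{\zeta r}{2d}\big(\sigma(w)-d^{0.9}\big).
\end{equation}
The banned resources and the leaves that we add spoil only $O(\delta d)$ of these arcs.

\medskip\noindent\emph{Case 1: $\delta=\delta_1$.} Here $|Q|<(1-\theta)d$, so each open $w$ has $|L(w)\sm Q|\ge\theta d/2$. For $q\notin Q$, apply Lemma~\ref{process}(c) to the vertices $F^2$ and then to the vertices $F^1$, for $F\in\F_1$. It shows that $q\in L(y)$ for at most $\tau r+2\delta^6d\le r/2$ vertices $y\in P$. By \eqref{eq:high},
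\[\sigma(w)\ge\frac{\theta d}4-\frac1r\sum_{y\in P}h(y)\ge\frac{\theta d}4-\frac{8\delta_1d^2}{\eps r}\ge\frac{\theta d}5.\]
So \eqref{eq:available} is at least $\zeta\theta r/20$. Since $\delta_1d=o(\zeta\theta r)$, we can add all the missing leaves greedily.

\medskip\noindent\emph{Case 2: $\delta=\delta_2$.} Move the forks onto their spare copies. The embedding remains injective and rainbow, since the resources of these copies were banned. It now has at least $d-|Q|$ edges with colors outside $Q$ that lie in $\phi(S_1)$ or in spare copies, and we never change these edges. As $e(T)\le d$, some color of $Q$ is absent from the tree as long as a leaf is missing.

If $\sigma(w)\ge\kappa d$, then \eqref{eq:available} is at least $\zeta\kappa r/4$. Since $\delta_2d=o(\zeta\kappa r)$, we can first add leaves greedily at all such open vertices.

Now let $w$ be open with $\sigma(w)<\kappa d$, and let $q\in Q$. All but at most $4\kappa r$ vertices $y\in P$ have $|L(w)\sm\Pal(y)|\le d/4$, and hence $|L(w)\cap\Pal(y)|\ge d/2$. By the definition of $Q$ and two applications of Lemma~\ref{process}(c), at least $\zeta\tau r-2\delta^6d$ vertices $y\in P$ have $q^y\in Z$. So at least $\zeta\tau r/2$ vertices of $P$ have both properties. At each of them, the score
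\[\one\big[c(yx)\in L(w)\text{ and }c(yx)^w\in Z\sm\{q^y\}\big]\]
on arcs $yx$ has mean at least $\zeta/5$. Apply Lemma~\ref{process}(c) once more, with coefficient $1$ on the special leaves at these vertices. It shows that at least $\zeta^2\tau r/20$ of the arcs to these leaves have $q^y$ and $c(yx)^w$ distinct and in $Z$. Whenever $q$ is absent from the tree, each such arc that is still in the tree is a partner for $(w,q)$.

Throughout Step 5, only $O(\delta_2d)$ of these leaves are moved, and the tree occupies only $O(\delta_2d)$ vertices of $Z$. Since $\delta_2d=o(\zeta^2\tau r)$, Observation~\ref{exchange} adds the remaining leaves one at a time.
\end{proof}

It remains to show that the failure of \eqref{eq:spread} produces a block.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\alpha$ from Lemma~\ref{dense}, with $\alpha\le1/\log d$, and put $\eps=(\alpha/7)^2$. By Theorem~\ref{spread}, we may assume that $\mu_a(N_G(z))>1-\eps^2$ for some vertex $a$ and some low vertex $z$. Then more than a $1-\eps$ proportion of the out-neighbors of $a$ send at least a $1-\eps$ proportion of their arcs into $N_G(z)$. Let $A$ be a set of $\lceil(1-\eps)d\rceil$ such vertices. Since $|N_G(z)|\le(1+\eps)d$, each vertex of $A$ has degree at most $(1+3\eps)d$ in $G$, and has at most $2\eps d$ non-neighbors in $N_G(z)$.

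Let $B$ consist of the vertices of $N_G(z)$ that have at most $\sqrt\eps d$ non-neighbors in $A$. Counting non-adjacent pairs shows that $|N_G(z)\sm B|\le2\sqrt\eps d$. So each vertex of $A$ has at least $(1-3\sqrt\eps)d$ neighbors in $B$, and each vertex of $B$ has at least $(1-2\sqrt\eps)d$ neighbors in $A$.

If $A$ and $B$ are disjoint, they form a bipartite $\alpha$-block. Otherwise, a vertex of $A\cap B$ has at least $(1-6\sqrt\eps)d$ neighbors in $A\cap B$, by the bound on its degree. Each vertex of $A\cap B$ has at most $\sqrt\eps d$ non-neighbors in this set, so $G[A\cap B]$ is an $\alpha$-block with at most $d$ vertices. Both parts of the theorem now follow from Lemma~\ref{dense}.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

Theorem~\ref{main} does not settle Question~\ref{question} for all trees. In particular it says nothing about paths. The bound on the diameter is what allows a union bound over everything that the embedding could reach, and the forks supply the flexibility that we use to finish. Removing either assumption seems to need a new idea.

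A random tree has many vertices of each degree parity, so the obstruction described in the introduction does not apply to it. Our proof loses its one edge only in Case 3 of Lemma~\ref{dense}. This suggests the following.

\begin{conj}
Almost every tree with $d$ edges has a rainbow copy in every properly edge-colored graph of minimum degree at least $d$.
\end{conj}

Finally, the problems in \cite{cks,csss} were motivated by the search for a rainbow version of the Erd\H os--S\'os conjecture, which has since been proved in its uncolored form (see \cite{riordanscott}). It is natural to ask whether Theorem~\ref{almost all} has an analogue for average degree.

\begin{quest}
Is there a constant $C$ such that almost every tree with $k$ edges has a rainbow copy in every properly edge-colored graph of average degree at least $k+C$?
\end{quest}

\end{document}
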